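\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}

\title{Exact solutions of isoperimetric problems on integer lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruzsa and Barber--Erde solved the vertex- and edge-isoperimetric problems on Cayley graphs of $\Z^d$ asymptotically, but for $d\ge2$ exact solutions are known only for special generating sets.
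We determine the form of the exact solution for every finite generating set, for both boundaries and for all large sizes.
The minimum boundary is the least of finitely many polynomial cascades, which generalize the binomial cascade in Macaulay's theorem.
In particular, it can be computed for size $n$ with $O(\log n)$ arithmetic operations, and optimal sets can be assembled from boundedly many iterated sumsets.
We also show that for $d\le3$, although the optimal sets need not be nested, finitely many nested families always suffice.
\end{abstract}

\section{Introduction}

A finite set $A$ of vertices in a directed graph $G$ has two natural boundaries: the set $\partial_{\mathrm e,G}A$ of edges leaving $A$, and the set $\partial_{\mathrm v,G}A$ of vertices at which those edges arrive.
For $i\in\{\mathrm e,\mathrm v\}$, put
\[
\partial^*_{i,G}(n)=\min\{|\partial_{i,G}A|:|A|=n\},
\]
and let $\Opt_{i,G}(n)$ be the family of sets attaining the minimum.
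We study these objects for $G=\cay(\Z^d,B)$, whose edges are the pairs $(x,x+b)$ with $b\in B$.
Throughout, $B$ is a finite set which generates $\Z^d$ as a group.

\begin{question}[see \cite{BE,BEKR}]\label{q:main}
Let $G=\cay(\Z^d,B)$ and $i\in\{\mathrm e,\mathrm v\}$.
\begin{itemize}
\item What is the exact value of $\partial^*_{i,G}(n)$, and what do optimal sets look like?
\item Does $\Z^d$ have an ordering all of whose initial segments are optimal?
\end{itemize}
\end{question}

For several classical lattices, both parts are answered by an explicit ordering.
Such results are due to Wang--Wang~\cite{WW} and Radcliffe--Veomett~\cite{RV} for vertices, and to Harborth~\cite{Har}, Bollob\'as--Leader~\cite{BL}, Brass~\cite{Bra} and Strachan--Swanepoel~\cite{SS} for edges.
In general no ordering exists, as Briggs--Wells~\cite{BW} showed for $d=1$ and Strachan--Swanepoel~\cite{SS} showed for edges when $d\ge2$.
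Briggs and Wells also settled the first part for $d=1$ and large $n$, by proving that long intervals are optimal.

For general $B$ and $d\ge2$, the results in the literature are asymptotic.
The leading term of $\partial^*_{i,G}(n)$ was found by Ruzsa~\cite{Ruz} and Barber--Erde~\cite{BE}.
Barber--Erde--Keevash--Roberts~\cite{BEKR} proved stability, and Mukherjee~\cite{Muk} obtained a power saving in the error for all groups of polynomial growth.
The exact edge problem is listed as open in \cite{SS} even for the $\ell_\infty$-lattice on $\Z^3$.

Our model for an exact answer is Macaulay's theorem~\cite{Mac}, which solves the vertex problem when $B$ is the standard basis.
It says that if $a_d>\dots>a_j\ge j\ge1$ and
\[
n=\binom{a_d}{d}+\dots+\binom{a_j}{j},\qquad\text{then}\qquad
\partial^*_{\mathrm v,G}(n)=\binom{a_d}{d-1}+\dots+\binom{a_j}{j-1}.
\]
We show that every Cayley graph on $\Z^d$ obeys a formula of this kind, provided that finitely many cascades are allowed to compete.
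For a polynomial $p$, write $Dp(t)=p(t+1)-p(t)$ if $i=\mathrm v$, and $Dp(t)=p'(t)$ if $i=\mathrm e$.

\begin{theorem}\label{thm:formula}
Let $G=\cay(\Z^d,B)$ with $d\ge2$, and let $i\in\{\mathrm e,\mathrm v\}$.
There is a finite list of tuples $(c;p_1,\dots,p_s)$, where $c\in\Z$ and the $p_j$ are integer-valued polynomials with positive leading coefficients and
$d=\deg p_1>\dots>\deg p_s\ge2$, such that for every sufficiently large $n$,
\[
\partial^*_{i,G}(n)=\min\Bigl\{c+\sum_{j=1}^sDp_j(k_j)\ :\ \sum_{j=1}^sp_j(k_j)\ge n\Bigr\}.
\]
The minimum is over the tuples in the list and the integers $k_1\ge\dots\ge k_s\ge0$.
For fixed $G$, it can be evaluated with $O(\log n)$ arithmetic operations.
\end{theorem}

For $d=2$, it follows that the largest size of a set with boundary at most $b$ is eventually a quadratic quasi-polynomial in $b$, as it is in the examples of \cite{Har,Bra,SS}.
Our proof uses compactness, and does not exhibit the list for a given $B$.

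The formula is attained by sets of bounded complexity.
Let $S=B\cup\{0\}$ if $i=\mathrm v$ and $S=\sum_{b\in B}\{0,b\}$ if $i=\mathrm e$.
Let $P$ be the convex hull of $S$ and $v$ its volume.
We write $kX$ for the $k$-fold sumset of a finite set $X$.

\begin{theorem}\label{thm:shape}
In the setting of Theorem~\ref{thm:formula}, there is a constant $C$ with the following property.
For every $n\ge1$, some member of $\Opt_{i,G}(n)$ is an initial segment, in a translation-invariant total order, of a set
\[
\bigcup_{l=1}^{C}\bigl(x_l+m_l(S\cap F_l)\bigr),
\]
where $x_l\in\Z^d$, the $F_l$ are faces of $P$, and the $m_l$ take at most $d-1$ different values.
This optimal set is within Hausdorff distance $C$ of a translate of $(n/v)^{1/d}P$.
\end{theorem}

Finally, in low dimensions the second part of Question~\ref{q:main} can be repaired.

\begin{theorem}\label{thm:orders}
Let $G=\cay(\Z^d,B)$ with $d\le3$, and let $i\in\{\mathrm e,\mathrm v\}$.
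There are finitely many orderings of $\Z^d$ such that, for every $n$, the first $n$ elements of one of them form a member of $\Opt_{i,G}(n)$.
\end{theorem}

Section~\ref{sec:modules} introduces the sets from which optimizers are built, with two proofs deferred to Appendix~\ref{sec:app}.
Section~\ref{sec:trading} gives ways of improving a set, and Section~\ref{sec:tight} describes the sets that cannot be improved.
The three theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} contains open questions.

\subsection{Notation and preliminaries}

In the vertex problem let $B_1=B\cup\{0\}$, and in the edge problem let $B_1,B_2,\dots$ list the sets $\{0,b\}$ with $b\in B$.
In both cases $S=\sum_jB_j$, and the boundary of $A$ has size
\[
f(A)=\sum_j\bigl(|A+B_j|-|A|\bigr).
\]
Write $\phi(n)=\partial^*_{i,G}(n)$.
Clearly $\phi$ is subadditive.
Deleting the last point of $A$ in a translation-invariant total order also deletes the last point of each $A+B_j$, so it does not increase $f$.
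Hence $\phi$ is non-decreasing.
The \emph{radius} of $A$ is $\rad A=(|A|/v)^{1/d}$.

\begin{theorem}[\cite{BW,Ruz,BE,BEKR}]\label{thm:known}
If $d=1$, then for large $n$ intervals are optimal and $\phi(n)=v$.
If $d\ge2$, then $\phi(n)\sim dv^{1/d}n^{1-1/d}$, and any set of size $n$ with boundary $(1+o(1))\phi(n)$ differs in $o(n)$ points from a translate of $(n/v)^{1/d}P\cap\Z^d$.
\end{theorem}

\paragraph{Faces.}
Given a non-empty face $F$ of $P$, choose a linear functional whose maximum on $P$ is attained exactly on $F$, and let $B_j^F$ be the set of its maximizers on $B_j$.
Then $S^F=S\cap F$ equals $\sum_jB_j^F$.
Let $\Lambda_F$ be the group generated by $S^F-S^F$.
For a finite subset $Z$ of a coset of $\Lambda_F$, put $f_F(Z)=\sum_j(|Z+B_j^F|-|Z|)$.
Up to translation, this is a boundary of the same kind in a Cayley graph on $\Lambda_F\cong\Z^{\dim F}$.
We call it \emph{the problem on $F$}, and write $v_F$ for the volume of $F$ relative to $\Lambda_F$.
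If $F$ is a vertex, then $f_F=0$ and $v_F=1$.
If $0<\dim F<d$, we call $Z$ a \emph{droplet} of type $F$ and dimension $\dim F$.
All notions attached to a droplet refer to the problem on its type.

\paragraph{Values.}
The \emph{value} of a set is $[A]=(|A|,f(A))$, and for a polynomial we put $[p](t)=(p(t),Dp(t))$.
Write $(n,b)\le(n',b')$ if $n\le n'$ and $b\ge b'$.
A pair $\pi$ is \emph{feasible} if $\pi\le[A]$ for some $A$, and \emph{loose} if $\pi+(1,0)$ is feasible.
A set is \emph{tight} if its value is not loose.
For $d\ge2$, a largest set with boundary at most $\phi(n)$ exists, is tight, and has value at least $(n,\phi(n))$.

\paragraph{Asymptotics.}
The letters $C,c$ denote positive constants depending only on $B$, which may change from line to line.
Most of our objects are terms of a sequence whose index is suppressed.
Asymptotic notation refers to this index, $a\ll b$ means $a=o(b)$, and the integer $L$ tends to infinity.
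We pass to subsequences freely, so that every non-negative quantity either converges or is \emph{unbounded}, meaning that it tends to infinity.
An estimate proved in this way holds uniformly over any family of instances, since it applies to the worst one.

\section{Modules and their layers}\label{sec:modules}

\subsection{Mimicking the cube}

The standard edge-optimal set in the $\ell_1$-lattice is a near-cube, with a lower-dimensional near-cube on one of its facets, and so on; see \cite{BL,MS}.
For general $B$, the role of a near-cube will be played by a sumset $X+LS$.
Its complexity is measured by a \emph{width}, which is roughly the largest norm of a point of $X$.
We aim to replace a tight set by a sumset of bounded width, with droplets lying along its faces.
The droplets solve problems of lower dimension, so they can be treated by induction.

The difficulty is that a tight set tolerates no error, and so asymptotic comparisons are not enough.
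We use the fact that the value of $X+LS$ is exactly $[p](L)$ for a polynomial $p$.
Thin layers can be removed so as to match the coefficients of two such polynomials one at a time, and any gain is then passed down to the next coefficient.

The language below is that of monomial modules over a toric ring, and our layers are a version of the prime filtrations of commutative algebra.
Analogues of Macaulay's theorem over toric rings were studied in \cite{GHP}.

\subsection{Modules}

Let $\Gamma=\Z^d\times\Z$.
For $X\subseteq\Gamma$, the \emph{level} $X_t$ consists of the points with last coordinate $t$, and is also viewed as a subset of $\Z^d$.
The \emph{generators} of a face $F$ are the elements of $S^F\times\{1\}$.
They generate a monoid $\Sigma_F$ and a group $\Gamma_F$.
Put $\Sigma=\Sigma_P$ and $X^F=X+\Gamma_F$, and note that $\Gamma_P=\Gamma$.

The letter $H$ always denotes a facet of $P$.
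Let $\sigma_H$ be an integral linear form which is zero on the generators of $H$ and positive on the other generators of $P$.
An \emph{$F$-coset} is a coset $y$ of $\Gamma_F$, and its \emph{depth} is $\max_{H\supseteq F}|\sigma_H(y)|$.
Only finitely many $F$-cosets have depth below a given bound.
They are partially ordered by putting $y\preceq y'$ when $y'\subseteq y+\Sigma$.

Fix $q\ge1$ such that $q\Gamma\cap\operatorname{span}\Gamma_F\subseteq\Gamma_F$ for all $F$.
For $K\ge1$, write $x\sim_Kx'$ if $x-x'\in q\Gamma$ and, for each $H$, the numbers $\sigma_H(x)$ and $\sigma_H(x')$ are equal or both exceed $K$.
A \emph{module of width $K$} is a non-empty union $M$ of $\sim_K$-classes such that $M+\Sigma=M$ and $\sigma_H\ge-K$ on $M$ for all $H$.
It then has every larger width as well.
Let $F(x,K)$ be the intersection of the facets with $\sigma_H(x)\le K$; this may be $P$ or empty.

The next lemma is a quantitative form of familiar facts about sumsets~\cite{Kho,Nat}.

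\begin{lemma}\label{lem:basic}
Let $M$ be a module of width $K$.
\begin{enumerate}
\item If $\sigma_H(x)\ge-K$ for all $H$, then $\sigma_H(x)\le CK$ for all $H\supseteq F(x,K)$.
\item $M=X+\Sigma$ for a set $X$ of points of norm at most $CK$. Conversely, any non-empty set of this form is a module of width $O(K)$.
\item If $x\in M^F$ and $\sigma_H(x)>K$ for all $H\not\supseteq F$, then $x\in M$.
\item There is a polynomial $p_M(t)=vt^d+\sum_{j\ge1}O(K^j)t^{d-j}$ with $[M_t]=[p_M](t)$ for all $t\ge CK$.
\end{enumerate}
\end{lemma}

For a polynomial $p=vt^d+at^{d-1}+bt^{d-2}+\cdots$ of degree $d\ge2$, define
\[
\disc p=\frac{d-1}{2dv}a^2-b.
\]
This is unchanged by shifting $t$.
It detects whether the facets of a module are placed like those of $P$.

\begin{lemma}\label{lem:disc}
Let $d\ge2$ and let $M$ have width $K\to\infty$.
Then $\disc p_M\ge-o(K^2)$.
If $\disc p_M=o(K^2)$, then $\bigcap_HM^H$ becomes a module of width $o(K)$ after translation by a vector of norm at most $CK$.
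\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:app}.

\subsection{Layers}

Let $M$ have width $K$, let $F$ be a proper face, and let $\cY$ be a finite set of $F$-cosets.
Call $\cY$ \emph{removable} if it is a down-set among the cosets contained in $M^F$.
Call it \emph{addable} if its members miss $M$ and $M^F\cup\bigcup\cY$ is closed under adding $\Sigma$.
To \emph{remove} or \emph{add} $\cY$ is to replace $M$ by
\[
M\setminus\bigcup\cY\qquad\text{or}\qquad M\cup\Bigl\{x\in\bigcup\cY:\sigma_H(x)>K\text{ for all }H\not\supseteq F\Bigr\},
\]
respectively.
Both sets are modules, the second by Lemma~\ref{lem:basic}(c), and their width is the maximum of $K$ and the depths in $\cY$.
Both operations can be performed one coset at a time, and neither changes $M^{F'}$ for a face $F'\not\subseteq F$.

There are removable sets of every size.
The \emph{capacity} $\capa_F(M)$ is the supremum of the sizes of addable sets.
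It depends only on $M^F$, is infinite for facets, and increases by at least $|\cY|$ when $\cY$ is removed.
If $\{y\}$ is removable, we say that $y$ is \emph{exposed}, and call $M\cap y$ a \emph{layer} of type $F$.

\begin{lemma}\label{lem:layers}
Let $M$ have width $K$.
\begin{enumerate}
\item A layer $Y=M\cap y$ of type $F$ is a translate, by a vector of level $0$, of a module of width $CK$ for the problem on $F$.
We have $p_M=p_{M\setminus y}+p_Y$, where $p_Y=1$ if $F$ is a vertex.
Every $A\subseteq M_t$ satisfies
\begin{equation}\label{eq:cut}
f(A)\ge f(A\setminus y)+f_F(A\cap y).
\end{equation}
\item The members of a removable or addable set $\cY$ have depth at most $C(K+|\cY|)$.
If $\cY$ is addable and $\dim F\le d-2$, they have depth at most $CK$.
\item Let $N\subseteq M$ also have width $K$.
Run through the proper faces $F$ in order of decreasing dimension, and remove from the current module all its $F$-cosets outside $N^F$.
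This removes finitely many layers, at most $\capa_F(N)$ of type $F$.
All intermediate modules have width $CK$, and the last agrees with $N$ at levels $t\ge CK$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=X+\Sigma$ as in Lemma~\ref{lem:basic}(b).
In (a), minimality of $y$ gives $Y=(X\cap y)+\Sigma_F$, which proves the first two statements.
Suppose that $a+b=z+b'$ with $a\in A$, $z\in A\cap y$, $b\in B_j$ and $b'\in B_j^F$.
Since $(b-b',0)\in\Sigma^F$, the coset of $a$ is at most $y$, and hence equals $y$.
So $(A\setminus y)+B_j$ and $(A\cap y)+B_j^F$ are disjoint, which gives \eqref{eq:cut}.

For the remaining parts we use the following observation.
Let $y$ be an $F$-coset which misses $M$, lies in $M^{F'}$ for every $F'\supsetneq F$, and has $\sigma_H(y)\ge-K$ for $H\supseteq F$.
Then $y$ has depth at most $CK$.
Indeed, take $x\in y$ with $\sigma_H(x)>K$ for all $H\not\supseteq F$.
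Lemma~\ref{lem:basic}(c) forces $F(x,K)=F$, and Lemma~\ref{lem:basic}(a) applies.

Any member of a removable set is reached from $X$ by adding at most $|\cY|$ generators.
From any member of an addable set, $M^F$ is reached by adding at most $|\cY|$ copies of any generator outside $F$.
Such a member therefore lies in $M^{F'}$ for every $F'\supsetneq F$, and satisfies $\sigma_H\ge-K-C|\cY|$ for $H\supseteq F$.
If $F$ is not a facet, taking $F'=H$ improves this to $\sigma_H\ge-K$.
Now (b) follows from the observation.

In (c), the observation applied to $N$ bounds the depths at each of the boundedly many stages, and the removed cosets are addable for $N$.
A point $x\notin N$ which survives has $F(x,K)=\varnothing$ by Lemma~\ref{lem:basic}(c), and so has norm at most $CK$.
\end{proof}

We must also keep track of congruences.
Write $p_F=p_{\Sigma_F}$.
Let $\cG_e$ be the additive group generated by the polynomials of all modules for the problems on faces of dimension at most $e$.
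It is invariant under integer shifts of $t$.
Call $p$ \emph{admissible} if $p-p_P\in\cG_{d-1}$.
Every $p_M$ is admissible, as we see by applying Lemma~\ref{lem:layers}(c) to $M\cap\Sigma$ inside $M$ and inside $\Sigma$.

The group $\cG_e$ consists of integer-valued polynomials and contains one of each degree up to $e$.
So we may fix $\ell\ge1$ such that, in the problem on any face $F$ and for any $e\le\dim F$, the group $\cG_e$ contains all members of $\ell\Z[t]$ of degree at most $e$.
Write $p\equiv\tilde p$ if $p-\tilde p\in\ell\Z[t]$.
Note that $d!\,\ell\,p\equiv0$ for all $p\in\cG_d$.

\begin{lemma}[Trimming]\label{lem:trim}
Let $M$ have width $K$, let $e<d$, let $w\in\cG_e$ and let $N\ge1$.
By removing at most $CN$ layers of dimension at most $e$, we can obtain a module $M'$ of width $C(K+N)$ such that $p_M-p_{M'}\equiv w$ and $\capa_F(M')\ge N$ whenever $\dim F\le e$.
\end{lemma}
\begin{proof}
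Write $w\in\sum_{\dim F=e}n_Fp_F+\cG_{e-1}$, where $\cG_{-1}=0$.
For each of these faces, remove a number of layers which lies in $[N,N+d!\ell)$ and is congruent to $n_F$ modulo $d!\ell$.
Their polynomials sum to an element of $w+\cG_{e-1}+\ell\Z[t]$.
Now continue with $e-1$ in place of $e$.
\end{proof}

\section{Trading layers for droplets}\label{sec:trading}

From now on $d\ge2$, except where stated.
A module $M$ \emph{accommodates} a collection of droplets if at most $\capa_F(M)$ of them have type $F$, for each $F$.
At level $L$, the \emph{deficiency} of a droplet $Z$ is $L-\rad Z$.
Let $C_0$ be a large constant; the constants $C,c$ do not depend on it.
A \emph{configuration of width $K$} consists of a module $M$ of width $K$, a level $L\ge C_0K$, and droplets $Z_i$ of distinct types which are accommodated by $M$ and have deficiency at least $C_0K$.
Its value is $[p_M](L)+\sum_i[Z_i]$.

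Let $F^\circ$ be the translate of $F$ with centroid $0$.
Our main technical result is the following.

\begin{theorem}\label{thm:config}
If $C_0$ is large enough, there is a constant $C_2$ with the following property.
Let $n\ge C_2$ and $r=(n/v)^{1/d}$.
Some configuration of width $C_2$ and level within $C_2$ of $r$ has value at least $(n,\phi(n))$.
Moreover, some optimal set $A$ of size $n$ is \emph{round}, meaning that
\[
(r-C_2)P^\circ\cap\Z^d\subseteq A\subseteq(r+C_2)P^\circ.
\]
\end{theorem}

We prove this by induction on $d$, together with all the lemmas of this section and the next.
Thus we assume these results for the problems on proper faces, and fix their constants before choosing $C_0$.
In particular, there are round optimal droplets of every type and size; in dimension one they are supplied by Theorem~\ref{thm:known}.

\subsection{Attaching droplets}

\begin{lemma}\label{lem:glue}
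There is a constant $C_1$ with the following property.
Let $M$ have width $K$ and let $L\ge C_1K$.
Let $Z_F\subseteq(L-C_1K)F^\circ\cap\Lambda_F$ be droplets of distinct types accommodated by $M$.
Then there are vectors $x_F$, depending only on $M$ and $L$, such that $M_L\cup\bigcup_F(x_F+Z_F)$ is a disjoint union, has value at least $[p_M](L)+\sum_F[Z_F]$, and lies in a lattice translate of $(L+C_1K)P^\circ$.
\end{lemma}
\begin{proof}
Take an addable $F$-coset $y$, and let $x_F$ be a point of $y_L$ nearest to $L$ times the centroid of $F$.
On $x_F+Z_F$ we have $|\sigma_H|\le CK$ for $H\supseteq F$, and $\sigma_H\ge(cC_1-C)K$ for the other facets.
For large $C_1$, this gives disjointness and the containment.

Let $z\in x_F+Z_F$, $b\in B_j\setminus B_j^F$ and $b'\in B_j^F$.
Then $z+b-b'$ lies in a coset strictly above $y$, hence in $M^F$, and hence in $M_L$ by Lemma~\ref{lem:basic}(c).
Thus $z+b\in M_L+B_j$.
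So this droplet contributes at most $|Z_F+B_j^F|$ new points to the sumset with $B_j$.
\end{proof}

We take $C_1$ larger than the roundness constants of the faces, and $C_0\ge2C_1$.
Replacing droplets by round optimal ones then shows that the value of any configuration is feasible.
Several droplets of one type can be stacked.

\begin{lemma}\label{lem:stack}
Let $M$ have width $K\ll L$ and accommodate a bounded number of droplets $Z_i$.
Suppose that each deficiency is at least $2C_1K$ and that, with at most one exception of each type, it exceeds $2C_1K$ by an unbounded amount.
Then $[p_M](L)+\sum_i[Z_i]$ is feasible.
\end{lemma}
\begin{proof}
By subadditivity, we may merge the bounded droplets of each type into one.
If two unbounded droplets of one type have radii within $O(1)$, we can move the radii apart, by amounts tending to infinity as slowly as we wish, without decreasing the total value.
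In dimension one this holds because the optimal boundary is eventually constant.
Otherwise it is part of Lemma~\ref{lem:exchange} below, whose proof uses only the problems on proper faces.
After finitely many such steps, the radii of each type differ pairwise by unbounded amounts.

Make every droplet round and optimal.
For each type $F$, choose cosets $y_1,y_2,\dots$ whose initial segments are addable, and place the droplets in them in order of decreasing radius, as in Lemma~\ref{lem:glue}.
Their centres agree up to $O(1)$ in the directions parallel to $F$.
The point $z+b-b'$ in the previous proof now lies in $M_L$ or in an earlier coset.
In the latter case, roundness shows that it belongs to the earlier droplet.
The rest of the proof is unchanged.
\end{proof}

\subsection{Polynomials with large discriminant}

Let $p=vt^d+at^{d-1}+\cdots$ be admissible, and put $m=\disc p$.
Say that $p$ is \emph{slack at scale $\kappa$} if
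\[
1\le\kappa\ll L,\qquad\kappa\ll m=O(\kappa^2),
\]
and the coefficient of $t^{d-j}$ is $O(m\kappa^{j-2})$ for each $j\ge1$.
In the most common case $\kappa\to\infty$, $m\asymp\kappa^2$, and the coefficients are $O(\kappa^j)$.
The next lemma turns an asymptotic gain into an exact one.

\begin{lemma}\label{lem:slack}
If $p$ is slack, then $[p](L)+\sum_i[Z_i]$ is loose for any bounded number of droplets with $L+a/(dv)-\rad Z_i\to\infty$.
\end{lemma}

On a face $F$ of dimension $e\ge2$, the lemma provides a droplet of size $p(L)+1$ and boundary at most $Dp(L)$.
Its deficiency is $-a/(ev_F)+O(m/L)$.

\begin{proof}
Shifting $t$ and $L$ by $\lfloor a/(dv)\rfloor$ preserves the hypotheses, so assume that $a=O(1)$.
Fix a facet $H$ and an integer $J\ge1$.
We claim that there is a fixed module $M$, accommodating the $Z_i$, such that
\[
p=p_M+Jp_H-u,\qquad u\equiv0,\qquad u=(m+O(1))t^{d-2}+\sum_{j\ge1}O(m\kappa^j)t^{d-2-j}.
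\]
Indeed, we may assume that $a$ and the class of $p$ modulo $\ell\Z[t]$ are constant.
Let $p^*$ be the first term of the sequence.
As $p^*-Jp_H$ is admissible, adding and removing facet layers of $\Sigma$ produces a module whose polynomial agrees with it modulo $\cG_{d-2}$.
Trimming with $e=d-2$ then gives $M$.

By Lemma~\ref{lem:stack}, it is enough to find a droplet of type $H$ with unbounded deficiency and value at least $[Jp_H-u](L)+(1,0)$.
If $d=2$, then $u$ is an unbounded constant.
We take $J=1$ and an interval of size $p_H(L)-u'$, where $u'<u$ and $1\ll u'\ll L$.
Now let $d\ge3$, and put $e=d-1$ and $s=u(L)$.
Then $s\sim mL^{e-1}$ and $Du(L)\sim(e-1)s/L$.

\medskip\noindent\textbf{Case 1:} $m\ll L$.
Take $J=1$.
The polynomial $p_H-u$ is admissible for the problem on $H$.
It begins $v_Ht^e-(m+O(1))t^{e-1}+o(m^2)t^{e-2}$, and its coefficient of $t^{e-j}$ is $O(m^j)$.
So it is slack at scale $m$, and induction gives the required droplet.

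\medskip\noindent\textbf{Case 2:} $m\asymp L$.
Write $\lim s/(v_HL^e)=J-\theta$ with $J\ge1$ and $0\le\theta<1$.
An optimal droplet of size $\max\{0,Jp_H(L)-s+1\}$ has boundary $(e\theta^{1-1/e}+o(1))v_HL^{e-1}$, while
\[
D(Jp_H-u)(L)=\bigl(J+(e-1)\theta+o(1)\bigr)v_HL^{e-1}.
\]
The first quantity is smaller, since $e\theta^{1-1/e}<1+(e-1)\theta$.

\medskip\noindent\textbf{Case 3:} $m\gg L$.
Here $L^{d-1}\ll s\ll L^d$, and we argue directly.
The given pair has size $vL^d-s+O(L^{d-1})$ and boundary at least $dvL^{d-1}-(d-2+o(1))s/L$.
The first level of $\Sigma$ with greater size has boundary $dvL^{d-1}-(d-1+o(1))s/L$, which is smaller.
\end{proof}

\subsection{Moving points between droplets}

We next show that it pays to move points from a smaller droplet to a larger one.

\begin{lemma}\label{lem:pay}
Let $Z$ be an unbounded droplet of radius $r$ and dimension at least $e\ge2$.
Let $h$ be a fixed integer-valued polynomial of degree $e$ with positive leading coefficient, and let $R$ be an integer with $r-O(1)\le R\le r+o(r)$.
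Put $u(t)=h(t+k)-h(t)$, where $k\to\infty$ sufficiently slowly through multiples of $d!\ell$.
Then $[Z]-[u](R)$ is loose in the problem on the type of $Z$.
\end{lemma}
\begin{proof}
We work in the problem on the type $F$ of $Z$, and use induction on $\dim F$.
By Theorem~\ref{thm:config}, $[Z]$ is at most the value of a configuration with a fixed module $M$ and level $L=r+O(1)$.
If one of its droplets has bounded deficiency and dimension at least $e$, apply induction to that droplet.
It becomes smaller, so we still have a configuration, and we are done.

Otherwise, repeatedly replace each droplet of bounded deficiency by a configuration of its own.
For a droplet of one-dimensional type $E$, use a level of $\Sigma_E$ instead.
This gives
\[
[Z]\le[p_M+w](L)+\sum_i[Z_i],
\]
where $w\in\cG_{e-1}$ is fixed, all deficiencies are unbounded, and $M$ accommodates the $Z_i$ of dimension at least $e$.

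Put $\Delta=R-L\ge-O(1)$ and $\kappa=k+|\Delta|$.
If $\alpha$ is the leading coefficient of $h$, then
\[
u(t+\Delta)=\alpha ek\,t^{e-1}+\Bigl(\alpha\tbinom e2k(k+2\Delta)+O(k)\Bigr)t^{e-2}+\sum_{j\ge3}O(k\kappa^{j-1})t^{e-j},
\]
and $u\equiv0$.
Hence, for any fixed admissible polynomial $p^*$ of an $e$-dimensional problem, $p^*(t)-u(t+\Delta)$ has discriminant $\asymp k\kappa$ and is slack at scale $\kappa$.

If $e=\dim F$, apply Lemma~\ref{lem:slack} with $p^*=p_M+w$.
If $e<\dim F$, remove a layer $Y$ of dimension $e$ from $M$, and trim in lower dimensions.
We get a fixed module $M'$ which accommodates the $Z_i$ and one more droplet of the type of $Y$, and for which $p^*=p_M+w-p_{M'}\equiv p_Y$.
Lemma~\ref{lem:slack} supplies this droplet, with deficiency $\asymp k$, and Lemma~\ref{lem:stack} completes the proof.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $Z,Z'$ be unbounded droplets of radii $r,r'$, where $\dim Z\ge\dim Z'\ge2$ and $r'\ge r-O(1)$.
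Let $\omega\to\infty$.
They can be replaced by droplets of the same types with total value at least $[Z]+[Z']+(1,0)$, in such a way that $Z$ shrinks and the radius of $Z'$ grows by at most $\omega$.
If the dimensions are equal and $r'=r+O(1)$, both radii change by unbounded amounts which are at most $\omega$.
\end{lemma}
\begin{proof}
Let $e=\dim Z'$.
Take a configuration for $Z'$ with a fixed module $M'$ and level $R=r'+O(1)$.
Define $u$ as in Lemma~\ref{lem:pay}, with $h=p_{M'}$ and $k\ll\omega$.
If $R\le r+o(r)$, then $[Z]-[u](R)$ is loose.
Also $[Z']+[u](R)$ is feasible, as we see by raising the level to $R+k$.
This proves both assertions in this case.

Otherwise $\lim R/r>1$.
Put $L=\lfloor r\rfloor$ and $(s,g)=[u](L)$, so that $s\asymp kL^{e-1}$ and $g\sim(e-1)s/L$.
As $[Z]-(s,g)$ is loose, it remains to add $s$ points to $Z'$ at a cost of at most $g$.
If $R=O(L)$, raising the level by the least sufficient amount costs $(e-1+o(1))s/R<g$.
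If $R\gg L$, choose $k$ so that $s\ll R^{e-1}$, and use Lemma~\ref{lem:stack} to attach a droplet of size $s$ and dimension $e-1$.
This costs $O(s^{1-1/(e-1)})=o(g)$.
\end{proof}

\section{Tight sets have bounded width}\label{sec:tight}

A configuration \emph{for} $A$ is one whose value is at least $[A]$.
We show that a large tight set has a configuration of width $o(L)$, and then that any unbounded width can be reduced.
Both steps end with the following observation.

\begin{lemma}\label{lem:reduce}
Let $A$ be tight, and suppose that $[A]\le[p_M](L)+\sum_i[Z_i]$.
Suppose that $M$ has width $K\ll L$ and accommodates the $Z_i$, which are bounded in number and have deficiency $\gg K$.
Then there is a configuration of width $K$ for $A$.
\end{lemma}
\begin{proof}
No droplet of dimension one is unbounded, since it could be lengthened at no cost.
By Lemmas~\ref{lem:exchange} and~\ref{lem:stack}, at most one droplet of any other type is unbounded.
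Merge the droplets of each type by subadditivity.
\end{proof}

\subsection{Small holes}

In this subsection $d\ge1$ and $U$ is a module of width $\kappa\ll L$.
The \emph{gain} of a set $X\subseteq U_L$ is $f(U_L)-f(U_L\setminus X)$.
Call $X$ \emph{reduced} if no subset of $X$ has larger gain.
The first lemma is modelled on the usual density estimate for perimeter minimizers.

\begin{lemma}\label{lem:holes}
Let $0\le e<d$, and let $X\subseteq U_L$ be reduced with $|X|=o(L^{e+1})$.
There is a module $N\subseteq U$ of width $o(L)$ which misses $X$ and has $N^F=U^F$ whenever $\dim F>e$.
Moreover, if $\dim F=e\ge1$ and $y\preceq y'$ are cosets in $U^F\setminus N^F$, then
\begin{equation}\label{eq:mono}
|X\cap y'|\le|X\cap y|+o(L^e).
\end{equation}
\end{lemma}
\begin{proof}
Let $F$ be a face, and let $Q$ be a set of points at level $L$ on which $\sigma_H>\kappa+C$ for all $H\not\supseteq F$.
Let $W=X\cap Q$, and let $Q^+$ be the $C$-neighbourhood of $Q$.
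We claim that, for each $\tau\in B_j-B_j^F$,
\begin{equation}\label{eq:local}
|\{w\in W:w-\tau\in U_L\setminus W\}|\le C|X\cap(Q^+\setminus Q)|.
\end{equation}
Since $X$ is reduced, adding $W$ to $U_L\setminus X$ does not decrease $f$.
As $f$ is a sum of local terms, it follows that $f(U_L\setminus W)-f(U_L)$ is at most the right side of \eqref{eq:local}.
This difference equals $\sum_j(|W|-|T_j|)$, where $T_j=(U_L+B_j)\setminus((U_L\setminus W)+B_j)$.
Write $\tau=b-b'$ with $b\in B_j$ and $b'\in B_j^F$, and let $z\in T_j$.
Then $w=z-b'$ lies in $U^F$, and hence in $U_L$ by Lemma~\ref{lem:basic}(c).
By the definition of $T_j$, we have $w\in W$ and $w-\tau=z-b\notin U_L\setminus W$.
So every summand is non-negative, and the $j$th is at least the left side of \eqref{eq:local}.

Choose $\rho$ with $\kappa+|X|^{1/(e+1)}\ll\rho\ll L$, and put
\[
N=\{x\in U:\dim F(x,\rho)>e\}.
\]
This is a module of width $\rho$, and $N^F=U^F$ for $\dim F>e$.
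Suppose that $x\in X\cap N$, and let $F=F(x,\rho)$.
Let $n_l\ge1$ count the points of $X$ in the cube of radius $Cl$ about $x$.
For $l\le c\rho$, sum \eqref{eq:local} for this cube over all $\tau\in\bigcup_j(B_j^F-B_j^F)$.
These vectors generate $\Lambda_F$, so Theorem~\ref{thm:known}, applied in each coset of $\Lambda_F$, gives
\[
n_{l+1}-n_l\ge c\,n_l^{1-1/(e+1)}.
\]
Hence $|X|\ge c\rho^{e+1}$, a contradiction.

For \eqref{eq:mono}, let $Q=\{x\in U_L:\sigma_H(x)>\lambda\text{ for all }H\not\supseteq F\}$.
By averaging, we can choose $\rho\ll\lambda\ll L$ so that the right side of \eqref{eq:local} is $o(L^e)$.
Both cosets have depth $O(\rho)$.
So there is a path from $y_L$ to $y'_L$ which has $O(\rho)$ steps from $\bigcup_j(B_j-B_j^F)$ and visits distinct cosets.
Its translates ending in $W\cap y'$ are disjoint, and lie in $U_L$ by Lemma~\ref{lem:basic}(c).
Each either starts in $X\cap y$ or contains a step counted by \eqref{eq:local}.
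Only $O(\lambda L^{e-1})$ points of $U_L\cap y'$ lie outside $Q$, and \eqref{eq:mono} follows.
\end{proof}

We can now decompose $U\setminus N$ by Lemma~\ref{lem:layers}(c).
For a full level of a module, \eqref{eq:cut} is an equality by Lemma~\ref{lem:basic}(d).
Thus the gain of $X$ is at most the sum of its gains in the layers, each computed in the problem on its own face.

\begin{lemma}\label{lem:rate}
If $0\le e\le d$ and $X\subseteq U_L$ has size $o(L^{e+1})$, then its gain is at most $(e+o(1))|X|/L$.
\end{lemma}
\begin{proof}
We may assume that $X$ is reduced.
If $e<d$, decompose as above into layers of dimension at most $e$, and use induction on the dimension.
The gain in a layer of dimension zero is zero.
This leaves the case $e=d$ and $|X|\gtrsim L^d$.
Here $f(U_L)=(d+o(1))|U_L|/L$, while $f(U_L\setminus X)\ge(d-o(1))|U_L\setminus X|/L$ by Theorem~\ref{thm:known}.
\end{proof}

\subsection{Sublinear width}

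\begin{prop}\label{prop:sublinear}
If $A$ is tight and $L=\lfloor\rad A\rfloor\to\infty$, then there is a configuration of width $o(L)$ for $A$.
\end{prop}
\begin{proof}
We descend through $e=d-1,\dots,1$.
At the start of stage $e$ we have
\begin{equation}\label{eq:stage}
[A]\le[U_L\setminus X]+\sum_i[Z_i],
\end{equation}
where $U$ has width $o(L)$ and $X\subseteq U_L$ has size $o(L^{e+1})$.
The droplets are bounded in number, are accommodated by $U$, and have dimension greater than $e$ and deficiency $\gtrsim L$.
At stage $d-1$ we also allow any number of droplets of dimension $d-1$, each of size $o(L^{d-1})$, with total size $o(L^d)$.

\medskip\noindent\textbf{Starting the descent.}
Tightness gives $f(A)<\phi(|A|+1)$.
By Theorem~\ref{thm:known}, we may assume that $A$ differs from $LP\cap\Z^d$ in $o(L^d)$ points.
Let $U=\{x:\sigma_H(x)\ge-\kappa\text{ for all }H\}$.
By averaging, choose $\kappa\ll L$ so that only $o(L^{d-1})$ points of $A$ are within distance $C$ of the boundary of $U_L$.
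Then
\[
f(A\setminus U_L)\le f(A)-f(A\cap U_L)+o(L^{d-1})=o(L^{d-1}).
\]
Any hyperplane is transverse to a difference of two elements of some $B_j$, and so contains at most $f(A\setminus U_L)$ points of $A\setminus U_L$.
Start with a module of the same form as $U$ which contains $A$, and remove facet layers until $U$ remains.
Now \eqref{eq:cut} gives \eqref{eq:stage}.

\medskip\noindent\textbf{Removing half-empty layers.}
At stage $e$, assume that $X$ is reduced and take $N$ from Lemma~\ref{lem:holes}.
For each face $F$ of dimension $e$, remove from $U$ the cosets of $U^F\setminus N^F$ containing at least $v_FL^e/2$ points of $X$, together with all cosets below them.
Call the result $U'$, and put $X'=X\cap U'$.
By \eqref{eq:mono}, we removed $o(L)$ layers, each at most $(1/2+o(1))$-full.
Use \eqref{eq:cut} to turn their contents into droplets.
Let $W=o(L^{e+1})$ be the total size of all droplets of dimension $e$.
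Their total boundary is at least $(e+c)W/L$, by Theorem~\ref{thm:known}.

Writing $\{\theta\}$ for the fractional part, define $g(0)=e-1$ and
\[
g(\theta)=\frac e\theta\Bigl(\lfloor\theta\rfloor+1-(1-\{\theta\})^{1-1/e}\Bigr)\qquad(\theta>0).
\]
We have $g\le e-\ln2$ on $[0,1/2]$.
If $e\ge2$, then $g$ is continuous, strictly increasing on $[0,1]$, and at least $e-1/2$ on $[1,\infty)$.
In that case, therefore,
\begin{equation}\label{eq:g}
g(\theta)>g(\mu)\qquad\text{whenever }0\le\mu\le1/2\text{ and }\theta>\mu.
\end{equation}
Decompose $U'\setminus N$ into layers.
For a layer $Y$ of type $F$ and dimension $e$, put $\theta_Y=|X'\cap Y|/(v_FL^e)\le1/2$.
The gain in $Y$ is at most $(g(\theta_Y)+o(1))|X'\cap Y|/L$.
This follows from Lemma~\ref{lem:rate} if $\theta_Y\to0$, and from Theorem~\ref{thm:known} otherwise.
In layers of lower dimension, the same bound holds with $g(0)$.
In particular, the gain of $X'$ is at most $(e-c)|X'|/L$.

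Suppose that $W+|X'|\gg L^e$.
Add or remove $o(L)$ layers of dimension $e$ so as to change $|U'_L|$ by an amount which exceeds $W-|X'|$, but only by $O(L^e)$.
Enough cosets are addable: facets have infinite capacity, and for $e<d-1$ the cosets just removed have room for $(2-o(1))W$ points.
The boundary changes by $(e(W-|X'|)+o(W+|X'|))/L$.
This is less than the combined effect of $X'$ and the droplets of dimension $e$.
The width is still $o(L)$, so Lemma~\ref{lem:stack} contradicts tightness.

Hence $W+|X'|=O(L^e)$.
Repeatedly merge two droplets of the same $e$-dimensional type $F$ which have size at most $v_FL^e/4$.
This leaves boundedly many droplets, all with deficiency $\gtrsim L$.
If $e=1$, the gain of $X'$ is at most $o(1)$, and hence at most zero.
We may then take $X'=\varnothing$ and finish by Lemma~\ref{lem:reduce}.

\medskip\noindent\textbf{Concentrating the remaining hole.}
Let $e\ge2$.
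For each face $F$ of dimension $e$, let $\xi_F$ and $\mu_F$ be the limits of $\sum\theta_Y$ and $\max\theta_Y$ over the layers of type $F$.
For one arbitrary $F$, include in $\xi_F$ the points of $X'$ in lower-dimensional layers, also in units of $v_FL^e$.
The gain of $X'$ is at most
\[
\Bigl(\sum_Fg(\mu_F)\xi_Fv_F+o(1)\Bigr)L^{e-1}.
\]
For fixed $\theta$, we can remove $\lceil\theta\rceil$ layers of type $F$ and attach an optimal droplet of size about $(\lceil\theta\rceil-\theta)v_FL^e$.
This lowers the size by $(\theta+o(1))v_FL^e$ and the boundary by $(g(\theta)\theta+o(1))v_FL^{e-1}$.
Suppose that some $\xi_F>\mu_F$.
Fill in $X'$ and perform this operation for every $F$, with $\theta=(1-\eta)\xi_F$ and $\eta>0$ small.
By \eqref{eq:g} and Lemma~\ref{lem:stack}, we contradict tightness.

So all but $o(L^e)$ points of $X'$ lie in one layer of each type with $\mu_F>0$.
The cosets of these layers are exposed in $U'$.
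Indeed, by \eqref{eq:mono} a lower coset would also contain $\gtrsim L^e$ points of $X$, and so would its layer, which contains all but $o(L^e)$ points of $U_L$ in that coset.
Removing these exposed cosets and applying \eqref{eq:cut} gives \eqref{eq:stage} for $e-1$.
\end{proof}

\subsection{Reducing the width}

We need two more facts about layers.

\begin{lemma}\label{lem:capacity}
Let $y$ be an exposed $F$-coset of $M$, and let $E\subsetneq F$.
Then $\capa_E(M\setminus y)\le\capa_E(M)$.
If $\capa_E(M)>0$, then either $\capa_E(M\setminus y)>0$, or $\capa_E(M\cap y)>0$ in the problem on $F$.
\end{lemma}
\begin{proof}
An addable set of $E$-cosets for $M\setminus y$ lies in $(M\setminus y)^F$.
It therefore misses $y$, and is addable for $M$.
Now let $w$ be an addable $E$-coset for $M$.
If $w\subseteq y$, it is addable for $M\cap y$.
Otherwise, since $w\subseteq M^F$ and $y$ is minimal, $w+\Sigma$ misses $y$, and $w$ is addable for $M\setminus y$.
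\end{proof}

\begin{lemma}\label{lem:arms}
Let $M\subseteq U$ be modules, where $U$ has width $\kappa$, and let $\dim E=e\le d-2$.
Suppose that, for each $F\supset E$ of dimension $e+1$, every exposed $F$-coset of $U$ contains at most $a$ cosets of $U^E\setminus M^E$.
Then all cosets of $U^E\setminus M^E$ have depth at most $C(\kappa+a)$.
\end{lemma}
\begin{proof}
We may take $a$ to be an integer.
Write $U=X+\Sigma$ as in Lemma~\ref{lem:basic}(b).
For each such $F$, fix a generator $s_F$ of $F$ which is not a generator of $E$.
Given $x\in X$, choose $x'\in X$ in an exposed $F$-coset below or equal to that of $x$.
The hypothesis gives $x'+as_F\in M^E$.
Also $x-x'\in\Sigma^F$, and $\sigma_H(s_F)>0$ whenever $H$ contains $E$ but not $F$.
So Lemma~\ref{lem:basic}(c) gives $x-x'+\lceil C\kappa\rceil s_F\in\Sigma^E$.
Thus $x+js_F\in M^E$ for $j=a+\lceil C\kappa\rceil$.

Modulo the span of $\Gamma_E$, the $s_F$ span the extreme rays of the cone of $\Sigma$.
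Hence each generator outside $E$ has a fixed multiple in some $s_F+\Sigma^E$.
A point of $x+\Sigma$ whose depth exceeds $Cj$ uses some such generator many times, and so lies in some $x+js_F+\Sigma^E\subseteq M^E$.
\end{proof}

\begin{prop}\label{prop:improve}
If a tight set $A$ has a configuration of width $K$ with $1\ll K\ll L$, then it has one of width $o(K)$.
\end{prop}
\begin{proof}
Let $M$ be the module of the configuration.

\medskip\noindent\textbf{Step 1: the capacities are small.}
If $F$ is a vertex, then $\capa_F(M)=0$, since adding a coset would increase the value by $(1,0)$.
We claim that $\capa_F(M)=O(K)$ when $1\le e=\dim F\le d-2$.
If not, add $m$ cosets of type $F$, where $K\ll m\ll L$.
By Lemma~\ref{lem:layers}(b), the width is at most $CK$.
Next remove a layer $Y$ of some type $F'$ of dimension $e+1$, and trim in dimensions at most $e$.
We get a module $M'$ of width $CK$ which accommodates the old droplets and one more of type $F'$, and for which $p=p_M-p_{M'}\equiv p_Y$.
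Summing the polynomials of the layers gives
\[
p=v_{F'}t^{e+1}-(mv_F+O(K))t^e+\sum_{j\ge2}O(mK^{j-1})t^{e+1-j}.
\]
So $p$ is slack at scale $m$ for the problem on $F'$.
Lemma~\ref{lem:slack} gives a droplet of deficiency $\asymp m$ and value at least $[p](L)+(1,0)$.
As $C_0$ is large, Lemma~\ref{lem:stack} contradicts tightness.

\medskip\noindent\textbf{Step 2: the facets are in position.}
If $\disc p_M\gtrsim K^2$, then $p_M$ is slack at scale $K$, and Lemma~\ref{lem:slack} contradicts tightness.
So by Lemma~\ref{lem:disc} we may translate $M$, changing $L$ by at most $CK$, so that $U=\bigcap_HM^H$ has width $o(K)$.
The original droplets now have deficiency at least $(C_0-C)K$.

\medskip\noindent\textbf{Step 3: descent through the faces.}
The following statements now hold with $e=d-2$.
\begin{itemize}
\item $M\subseteq U$ have widths $CK$ and $o(K)$, and $M^F=U^F$ for $\dim F>e$.
\item $\capa_F(M)=O(K)$ for $\dim F\le e$, and $\capa_F(M)=0$ for vertices.
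\item $[A]\le[p_M](L)+\sum_i[Z_i]$ for boundedly many droplets of deficiency $\gtrsim K$, accommodated by $M$. Those of dimension at most $e$ are original droplets.
\end{itemize}
If they hold with $e=0$, then $M$ and $U$ agree at all large levels by Lemma~\ref{lem:layers}(c), and we finish by applying Lemma~\ref{lem:reduce} to $U$.
It remains to pass from $e\ge1$ to $e-1$.

Call a coset \emph{missing} if it lies in $U^E\setminus M^E$ with $\dim E=e$.
There are $O(K)$ missing cosets.
Suppose first that every exposed coset of dimension $e+1$ contains only $o(K)$ of them.
Then they have depth $o(K)$ by Lemma~\ref{lem:arms}, and we simply remove them from $U$.

Otherwise, some exposed coset $y_1$ of dimension $e+1$ contains at least $\delta K$ missing cosets, for a fixed $\delta>0$.
To \emph{cut} such a coset $y$ means to remove it from both $M$ and $U$, and to regard $(M\cap y)_L$ as a new droplet.
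Put $Y_1=M\cap y_1$ and cut $y_1$.
Fix $\epsilon>0$, small in terms of $\delta$, and keep cutting exposed cosets of dimension $e+1$ which contain at least $\epsilon K$ missing cosets.
This stops after boundedly many cuts.
The module $U$ still has width $o(K)$, and the width of $M$ has not increased.
By Lemma~\ref{lem:capacity}, the bounds on capacities persist.
For each cut, the coefficient of $t^e$ is $o(K)$ in $p_{U\cap y}$ and is $\gtrsim K$ in $p_{U\cap y}-p_{M\cap y}$.
So the new droplets have deficiency $\gtrsim K$.

We claim that only $o(K)$ missing cosets remain.
Suppose not.
By Lemma~\ref{lem:layers}(c), $u=p_U-p_M$ is a sum of $O(K)$ polynomials of layers of width $CK$ and dimension at most $e$.
Thus
\[
u=u_0t^e+u_1t^{e-1}+\cdots,\qquad u_0\asymp K,\qquad u_j=O(K^{j+1}).
\]
The layers of dimension $e$ are removed first, and have width $C\epsilon K$ by Lemma~\ref{lem:arms}.
The others contribute non-negatively to $u_1$.
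Hence $u_1\ge-C\epsilon Ku_0$.

Trim $U$ in dimensions at most $e$ to get a module $U'$ of width $o(K)$ which accommodates all the droplets and has $u'=p_{U'}-p_M\equiv0$.
The first two coefficients of $u'$ are $u_0+O(1)$ and $u_1+o(K)$.
The coefficient of $t^e$ in $p_{Y_1}$ is at most $-c\delta K$, and $\disc p_{Y_1}\ge-o(K^2)$ by Lemma~\ref{lem:disc}.
Therefore
\[
\disc(p_{Y_1}-u')\ge(c\delta-C\epsilon)Ku_0-o(K^2)\gtrsim K^2.
\]
So $p_{Y_1}-u'$ is slack at scale $K$ for the type of $Y_1$.
Since $p_M+p_{Y_1}=p_{U'}+(p_{Y_1}-u')$, Lemmas~\ref{lem:slack} and~\ref{lem:stack} contradict tightness.
This proves the claim, and we can remove the missing cosets from $U$ as before.

Finally, a cut at $y$ may have left an original droplet of dimension at most $e$ unaccommodated.
By Lemma~\ref{lem:capacity}, $M\cap y$ accommodates it instead.
This layer has width $CK$ and $C_0$ is large, so Lemma~\ref{lem:stack} lets us absorb the droplet into $(M\cap y)_L$.
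The radius of the latter changes by $O(1)$.
The three statements now hold with $e-1$ in place of $e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:config}}

For each large tight set $A$, take a configuration of least integer width $K$.
Its size is $O(L^d)$, so $L\gtrsim\rad A$, and $K\ll L$ by Proposition~\ref{prop:sublinear}.
Proposition~\ref{prop:improve} then shows that $K$ is bounded.

Given $n$, apply this to a largest set with boundary at most $\phi(n)$.
Lemma~\ref{lem:glue} gives a set $A^*\supseteq M_L$ with $[A^*]\ge(n,\phi(n))$ which lies in a translate of $(L+O(1))P$.
Since $f(M_{L-1})<Dp_M(L)\le\phi(n)$, we have $|M_{L-1}|<n$.
Hence $L=r+O(1)$ and $|A^*|-n=O(L^{d-1})$.
Fix a translation-invariant total order refining $-\sigma_H$ for some facet $H$, and delete the last $|A^*|-n$ points of $A^*$.
They lie within distance $O(1)$ of the hyperplane $\sigma_H=0$.
The remaining set is therefore optimal and round.
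This completes the induction.
\qed

\section{From configurations to cascades}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:formula} and~\ref{thm:shape}]
Consider a sequence of tight sets $A$ with $|A|\to\infty$, and take configurations from Theorem~\ref{thm:config}.
Replace every unbounded droplet by a configuration of its own, or by a level of $\Sigma_F$ if its type $F$ has dimension one, and repeat.
This produces a rooted tree.
Each node $a$ carries a face $F_a$, a module $M_a$, a level $L_a\to\infty$ and some bounded droplets.
Dimensions strictly decrease away from the root.
Along a subsequence, everything except the levels is constant, and
\begin{equation}\label{eq:tree}
[A]\le\gamma+\sum_a[p_{M_a}](L_a)
\end{equation}
for a constant pair $\gamma$.

Apply Lemma~\ref{lem:glue} from the leaves to the root.
It shows that the right side of \eqref{eq:tree} is feasible for \emph{any} levels satisfying certain fixed inequalities $L_a\ge C_a$ and $L_a-L_b\ge C_{ab}$, where $b$ is a child of $a$.
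The actual levels satisfy these, because each $C_0$ was chosen after the constants of the lower-dimensional faces.

Put two nodes in the same class if their levels differ by $O(1)$.
We may assume that these differences are constant.
Number the classes $1,\dots,s$ in order of decreasing level.
Call a node \emph{free} if its parent lies in an earlier class.
The droplet built from the subtree of a free node may be replaced by any round droplet whose radius is larger by at most a slowly growing $\omega$.
Tightness therefore has two consequences.
\begin{itemize}
\item No free node has dimension one, since its droplet could be lengthened at no cost.
\item No two distinct free nodes $a,b$ have $\dim F_a\ge\dim F_b$ and $L_b\ge L_a-O(1)$. Indeed, neither could be an ancestor of the other, and Lemma~\ref{lem:exchange} would apply to their droplets.
\end{itemize}
In every class but the first, a node of largest dimension is free.
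So the largest dimensions in the classes strictly decrease, and are at least two.

Write $L_a=k_j+c_a$ for the nodes $a$ in class $j$.
The gaps between classes are unbounded, so we can choose the constants $c_a$ such that the fixed inequalities hold for all $k_1\ge\dots\ge k_s\ge0$, and the actual levels are eventually of this form.
Let $p_j(t)$ be the sum of $p_{M_a}(t+c_a)$ over class $j$.
Add the first coordinate of $\gamma$ to $p_1$, and let $c$ be its second coordinate.
By taking the $c_a$ large, we also ensure that $p_j$ and $Dp_j$ are strictly increasing for $t\ge0$, and that $(M_a)_{L_a}=(M_a)_{c_a}+k_jS^{F_a}$.
Call this collection of data a \emph{cascade}.

All values of a cascade are feasible, and every sequence of large tight sets has a subsequence whose values are dominated by values of a single cascade.
There are only countably many cascades.
If no finite number of them sufficed for all large tight sets, we could choose the $l$th set of a sequence to have size at least $l$ and to evade the first $l$ cascades, a contradiction.
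Since each pair $(n,\phi(n))$ is dominated by the value of a tight set, and $\phi$ is non-decreasing, the formula in Theorem~\ref{thm:formula} follows.

To evaluate it, fix a cascade and suppose that $k_1,\dots,k_{j-1}$ have been chosen.
Let $k^*$ be the least value of $k_j$ which reaches size $n$ when all later parameters are zero; it can be found by binary search.
An optimal choice has $k_j\le k^*$.
The later terms contribute $O((1+k_j)^{\deg p_j-1})$ to the size, so also $k_j\ge k^*-O(1)$.
Thus boundedly many binary searches suffice.

For Theorem~\ref{thm:shape}, we may assume that $n$ is large, since single points have the required form with $F_l$ a vertex.
The set built from a minimizing cascade is a union of boundedly many points and translates of sets $k_jS^{F_a}$, and $s\le d-1$.
As in the proof of Theorem~\ref{thm:config}, its first $n$ points form an optimal set with a round translate.
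\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Each of finitely many small sizes can have its own ordering, so assume that $n$ is large.
For $d=1$, use Theorem~\ref{thm:known}.
Otherwise choose a minimizing cascade and parameters for $n$.
If $s=1$ or $k_2=0$, let $A_n$ be the initial segment constructed above.

Suppose that $s=2$ and $k_2\ge1$, so $d=3$.
By the two properties of free nodes, the second class is the subtree of a single two-dimensional child of the root.
Hence the constructed set consists of a part depending only on $k_1$ and one droplet depending only on $k_2$.
The droplet lies between copies of $(k_2\pm O(1))F^\circ$ whose centre depends only on $k_1$.
Lowering $k_2$ by one would lower the boundary, so the set has only $O(k_2)$ surplus points.
Obtain $A_n$ by deleting them from the droplet, in the order used in the proof of Theorem~\ref{thm:config}.
By Lemma~\ref{lem:glue}, $A_n$ is optimal.

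Translate each $A_n$, by a vector depending only on the cascade and $k_1$, so that it lies between the lattice points of $(k_1\pm O(1))P^\circ$.
Group the sizes $n$ by their cascade, by whether $k_2=0$, and by the residues of the $k_j$ modulo a large constant.
Within one group, the sets $A_n$ increase with the lexicographic order on $(k_1,\dots,k_s,n)$.
Each group is thus a chain which is finite or exhausts $\Z^d$, and so consists of initial segments of one ordering.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our argument gives no bound on the length of the list in Theorem~\ref{thm:formula}, or on the size from which the formula holds.
The phase transitions of Briggs and Wells~\cite{BW} show that, already for $d=1$, the eventual behaviour can begin arbitrarily late even when $|B|$ is fixed.

\begin{question}
Can the list in Theorem~\ref{thm:formula} be computed from $B$? What is it for the edge problem on the $\ell_\infty$-lattice on $\Z^3$?
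\end{question}

The proof of Theorem~\ref{thm:orders} uses the fact that only one droplet varies while $k_1$ is fixed.
For $d\ge4$, two droplets may lie on unrelated faces, and enlarging one need not cover the other.

\begin{question}
Does Theorem~\ref{thm:orders} fail for $d=4$?
\end{question}

\appendix
\section{The polynomial of a module}\label{sec:app}

We use two published results.
The first is due to Khovanskii~\cite{Kho} and Nathanson~\cite{Nat}: for finite non-empty sets $X,X_1,\dots,X_r\subseteq\Z^d$, the size of $X+h_1X_1+\dots+h_rX_r$ is a polynomial in the $h_j$ once they are all large.

The second is Minkowski's quadratic inequality, with the equality case due to Bol~\cite{Bol}; see also \cite[Theorem 2.2]{SvH}.
In our notation, it says that $\disc\vol(Q+tP)\ge0$ for every convex body $Q$.
If equality holds, then $Q$ and some homothet of $P$ have the same supporting hyperplanes in all facet normal directions of $P$.
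For $d=2$, this is the equality case of Minkowski's first inequality.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Let $I$ be the set of facets $H'$ with $\sigma_{H'}(x)\le K$.
For large $C$, the form $C\sum_{H'\in I}\sigma_{H'}-\sigma_H$ is non-negative on every generator.
By Farkas' lemma, it is a non-negative combination of the facet forms.
Now evaluate at $x$.

(b) We first show that $\Sigma$ has bounded width.
Let $x\in\Sigma$ and $x'\sim_{K'}x$, where $K'$ is a large constant.
Given a large $C'$, choose a bounded $\lambda\ge1$ such that no $\sigma_H(x)$ lies in $(\lambda,C'\lambda]$.
We may assume that $K'\ge C'\lambda$.
By (a), the facets containing $F=F(x,\lambda)$ are exactly those with $\sigma_H(x)\le\lambda$.
If $F$ is empty, then $x'=x$; otherwise $x'-x\in\Gamma_F$.
In the latter case write $x=a+z$, where $z\in\Sigma_F$ and $a$ is a sum of at most $C\lambda$ generators.
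Then $x'-a\in\Gamma_F$, and $\sigma_H(x'-a)\ge(C'-C)\lambda$ for $H\not\supseteq F$.
A finitely generated submonoid of a lattice contains all points of its group in some translate of its cone~\cite{Kho}.
So $x'-a\in\Sigma_F$, and $x'\in\Sigma$.
Taking translates and unions proves the converse statement in (b).

For the first statement, let $x\in M$ have norm greater than $CK$.
By (a), the face $F(x,K+O(1))$ is non-empty.
If $s$ is one of its generators, then $x-qs\sim_Kx$, so $x-qs\in M$.
Levels are bounded below on $M$, so repeating this step leads to a point of norm at most $CK$.

(c) We have $x+w\in M$ for some $w\in\Sigma_F$.
Then $x\sim_Kx+qw\in M$.

(d) By (b), $M_{t+1}=M_t+S$ for $t\ge CK$.
So $|M_t|$ is eventually a polynomial $p_M(t)$.
Let $T_s$ denote translation of functions by $qs$.
The argument in (b) shows that near any point of norm greater than $CK$, the indicator $1_M$ is invariant under some $T_s$.
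Thus $\prod_s(1-T_s)1_M$, with the product over all generators, is supported on points of norm at most $CK$.
Summing over a level gives a linear recurrence for $|M_t|$ which holds for $t\ge CK$ and is also satisfied by $p_M$.
Running it backwards shows that $|M_t|=p_M(t)$ for $t\ge CK$.
The leading coefficient is $v$ by (c).
The other bounds follow by interpolation, since $|M_t|=O(K^d)$ on $[CK,2CK]$.

Each $M+(B_j\times\{0\})$ is a module of width $CK$, so $f(M_t)$ is also a polynomial for $t\ge CK$.
It remains to identify it for large $t$.
In the vertex problem it is $|M_{t+1}|-|M_t|$.
In the edge problem, fix a large $t_0$ and consider the polynomial $|M_{t_0}+\sum_jh_jB_j|$.
It has degree at most one in each variable, because $|X+h\{0,b\}|\le(h+1)|X|$.
Its partial differences therefore equal its partial derivatives.
Summing them on the diagonal gives $f(M_t)=p_M'(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
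Let $\alpha_H=\min_M\sigma_H$, so that $|\alpha_H|\le CK$.
The set $M^H$ lies between the half-spaces $\{\sigma_H\ge\alpha_H+C\}$ and $\{\sigma_H\ge\alpha_H\}$ of $\Gamma$.
Hence $U=\bigcap_HM^H$ is a module of width $\max_H|\alpha_H|+C$, with $U\supseteq M$ and $U^H=M^H$.
By Lemma~\ref{lem:layers}(c), $p_U-p_M$ has degree at most $d-2$, and it is eventually non-negative.
So $\disc p_M\ge\disc p_U$.

Let $\beta_H=\lim\alpha_H/K$ and $Q_t=\{x\in\R^d:\sigma_H(x,t)\ge\beta_H\text{ for all }H\}$.
For each large $t$, the sets $K^{-1}U_{\lfloor Kt\rfloor}$ converge to $Q_t$, and $K^{-d}p_U(Kt)\to\vol Q_t$.
Since $U_{k+1}=U_k+S$ for $k\ge CK$, we have $Q_{t_0+t}=Q_{t_0}+tP$ for large $t_0$ and $t\ge0$.
It follows that
\[
K^{-2}\disc p_U\longrightarrow\disc\vol(Q_{t_0}+tP)\ge0.
\]
If $\disc p_M=o(K^2)$, equality holds here.
For large $t_0$, each inequality defining $Q_{t_0}$ is attained.
Bol's theorem then gives $x^*\in\R^{d+1}$ with $\sigma_H(x^*)=\beta_H$ for all $H$.
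Translating by a lattice point nearest to $-Kx^*$ makes every $\alpha_H$ equal to $o(K)$.
\end{proof}

\end{document}
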